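\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\setenumerate[0]{label={\rm (\roman*)}, leftmargin=*}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\kar}{char}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Symm}{Sym}
\DeclareMathOperator{\Skew}{Skew}
\DeclareMathOperator{\rank}{rank}
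\DeclareMathOperator{\Sq}{S}
\DeclareMathOperator{\Pf}{Pf}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\let\phi\varphi
\numberwithin{equation}{section}

\title[Frobenius algebras of type $E_7$ and automorphism groups]{Non-associative Frobenius algebras of type $E_7$ in characteristic not $2$, and automorphism groups in all types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chayet and Garibaldi attached a commutative algebra $A(G)$ to each absolutely simple algebraic group $G$. For type $E_7$, Desmet described it inside the Tits algebra of degree $56$, in characteristic $0$ or greater than $19$. We give such a description over every commutative ring in which $2$ is invertible, and an analogue for all forms of $E_6$ when $6$ is invertible. We also determine the automorphism group scheme of $A(G)$ for every type and every characteristic other than $2$. In rank at least $3$ it is the automorphism group scheme of the adjoint group $G$.
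\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be an absolutely simple adjoint group with Coxeter number $h$, over a field of characteristic $0$ or at least $h+2$. Chayet and Garibaldi \cite{CG21} turned a quotient of $\Sq^2\Lie(G)$ into a commutative non-associative algebra $A(G)$ on which $G$ acts. De Medts and Van Couwenberghe \cite{DMVC21} studied closely related algebras for the simply laced types in characteristic $0$. Later, De Medts and Olyslager \cite{DMO25} extended the construction of $A(G)$ to all characteristics other than $2$ and realised it in affine vertex algebras; see also \cite{DO26}.

One would like to describe $A(G)$ through a small representation of $G$, and to know its automorphisms. Desmet found such descriptions for $G_2$ and $F_4$ \cite{Des23a}, for inner forms of $E_6$ with trivial Tits algebras \cite{Des23b}, and for all forms of $E_7$ \cite{Des24}. The automorphism groups for the exceptional types are studied in these papers and in \cite[\S9]{CG21}, building on \cite{GG15}. These results on $A(G)$ keep the original bound on the characteristic, which for $E_7$ excludes all primes up to $19$.

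In this paper we remove that bound. Let $G$ be any group of type $E_7$ over a commutative ring containing $\frac12$, and let $(B,\sigma)$ be its Tits algebra of degree $56$. We prove in Theorem~\ref{thm:forms} that $A(G)$ is $\Symm(B,\sigma)$ with the product
\[
x\star y=\tfrac18\sum_{i,j}\Trd(X^ixX^jy)X_iX_j-\tfrac34(xy+yx)+\tfrac5{32}\Trd(xy)-\tfrac1{64}\Trd(x)\Trd(y),
\]
where $(X_i)$, $(X^i)$ are dual bases of $\Lie(G)$ for the normalised Killing form. A change of variables shows that the formula of \cite{Des24} holds in every characteristic other than $2$ and $3$. In characteristic $3$ the embedding used there degenerates, and a different one is needed. In characteristic $2$ the construction of $A(G)$ itself breaks down (Remark~\ref{rem:two}).

We answer the question about automorphisms for all types (Theorem~\ref{thm:aut}). In every characteristic other than $2$, we have $\Aut(A(G))=\Aut(G)$ as group schemes whenever $G$ has rank at least $3$. The same holds for $G_2$ outside characteristic $3$, while type $B_2$ gives $G\times\ZZ/2\ZZ$. The few remaining algebras are Jordan algebras of dimension $1$ or $9$. We know of no earlier result covering the classical families or all odd characteristics, although we have not seen Desmet's thesis, which is cited in \cite{DO26}.

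The method of \cite{Des24} is to split $A(G)$ into irreducible modules, list the equivariant products, and find the coefficients with the help of a computer. We instead verify the product directly from two trace identities that hold over $\ZZ[\frac12]$. For the automorphisms, we show in rank at least $3$ that a derivation of $A(G)$ induces a vector field on the Lie algebra that is regular in codimension one, and therefore linear. No computer calculation or classification of subgroups is used.

Section~\ref{sec:prelim} collects the basic properties of $A(G)$. Section~\ref{sec:e7} treats the split group of type $E_7$, and Section~\ref{sec:aut} determines the automorphism groups. In Section~\ref{sec:forms} we pass to arbitrary forms of $E_7$ and apply the same method to arbitrary forms of $E_6$.

\subsection*{Assumptions}
Throughout, $k$ is a field with $\kar k\ne2$, and $R$ is a commutative ring with $\frac12\in R$. The group $G$ is adjoint. We write $x\bullet y=\frac12(xy+yx)$, and identify scalars with scalar operators.

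\section{Preliminaries}\label{sec:prelim}

\subsection{The Lie algebra of an absolutely simple group}
Let $\tilde\g$ be the Lie algebra of the simply connected cover of $G$. In the split case it has a Chevalley $\ZZ$-form, spanned by root vectors $X_\alpha$ and the elements $H_\alpha=[X_\alpha,X_{-\alpha}]$. The Killing form of this $\ZZ$-form is $2h^\vee\kappa$, where $h^\vee$ is the dual Coxeter number and $\kappa$ is the integral form with
\[
\kappa(X_\alpha,X_{-\alpha})=\nu_\alpha,\qquad \kappa(H_\alpha,H_\beta)=\nu_\alpha\,\alpha(H_\beta);
\]
see \cite{GN04}. Here $\nu_\alpha=1$ if $\alpha$ is long, and $\nu_\alpha\in\{2,3\}$ is the ratio of the squared root lengths if $\alpha$ is short. In the simply laced case all roots count as long. The form $\kappa$ is invariant under $\Aut(G)$, so it descends to all twisted forms. Over $k$ we put
\[
\g=\tilde\g/\operatorname{rad}\kappa .
\]
This is $\Lie(G)$, except for $A_n$ with $\kar k\mid n+1$ and for $E_6$ and $G_2$ with $\kar k=3$. For type $E_7$ over $R$, and for type $E_6$ if $\frac16\in R$, the form $\kappa$ is unimodular and we put $\g=\tilde\g=\Lie(G)$.

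We call $G$ \emph{small} if it has type $A_1$, or if it has type $A_2$ or $G_2$ and $\kar k=3$. Suppose that $k$ is algebraically closed and $G$ is not small, and fix a maximal torus $T$. Weights are always characters of $T$. We have $\g=\h\oplus\bigoplus_\alpha kX_\alpha$, the form $\kappa$ is nondegenerate on $\h$, and $[X_\alpha,X_\beta]\neq0$ whenever $\alpha+\beta$ is a root. The dimension $r$ of $\h$ is $\rank G$, or $\rank G-1$ in the cases of $A_n$ and $E_6$ just mentioned. Hence $r\ge2$, and $r\ge3$ if $\rank G\ge3$.

\begin{lemma}\label{lem:roots}
Let $k$ be algebraically closed and $G$ not small.
\begin{enumerate}
\item Roots $\alpha$ and $\beta\ne\pm\alpha$ are linearly independent as functions on $\h$.
\item The $H_\alpha$ with $\alpha$ long span $\h$.
\item The $G$-conjugates of any dense open subset of $\h$ form a dense subset of $\g$.
\end{enumerate}
\end{lemma}
\begin{proof}
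(i) The values of $\alpha,\beta$ on $H_\alpha,H_\beta$ form a matrix of determinant $1$, $2$, $3$ or $4$. So, up to the sign of $\beta$, a dependence forces $\kar k=3$, an angle of $2\pi/3$, and $\alpha=\beta$ on $\h$. As the type is not $G_2$, the two roots are adjacent simple roots for some base. As the type is not $A_2$, a third simple root $\gamma$ is adjacent to exactly one of them. Then $(\alpha-\beta)(H_\gamma)\in\{\pm1,\pm2\}$, a contradiction.

(ii) For a short root $\beta$ there is a long root $\alpha$ with $\beta(H_\alpha)=1$, and then $H_\beta=H_\alpha-H_{\alpha'}$, where $\alpha'$ is the reflection of $\alpha$ in $\beta$.

(iii) The map $G\times\h\to\g$ has surjective differential at $(1,H)$ if no root vanishes on $H$.
\end{proof}

\subsection{The Chayet--Garibaldi algebras}
We use the normalisation of \cite[\S2]{DMO25}. This subsection also applies over $R$.

\begin{definition}
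For $X,Y\in\g$, define operators on $\g$ by
\[
s(X,Y)=\ad X\bullet\ad Y+\kappa(X,\cdot)Y+\kappa(Y,\cdot)X,\qquad s_X=s(X,X).
\]
Let $A=A(G)\subseteq\End(\g)$ be their span. It consists of self-adjoint operators, and $\g$ acts on it by $Y\cdot a=[\ad Y,a]$. The product on $A$ is given by
\begin{equation}\label{eq:prod}
a\diamond s_Y=s(aY,Y)+\tfrac12\,Y\cdot(Y\cdot a).
\end{equation}
\end{definition}

For $a=s_X$ the right-hand side equals
\[
s([X,[X,Y]],Y)+s([Y,[Y,X]],X)+s_{[X,Y]}+2\kappa(X,Y)s(X,Y).
\]
This expression defines a symmetric bilinear map on $\Sq^2\g$. It factors through $A$ in the first argument, hence in both, so $\diamond$ is well defined and commutative. The map $S$ of \cite{CG21,Des24} is $h^\vee s$, and under their hypotheses the two definitions of $A(G)$ agree.

In the same way, the symmetry of $\kappa(s_XY,Y)=2\kappa(X,Y)^2-\kappa([X,Y],[X,Y])$ shows that
\[
\tau(a,s(X,Y))=\kappa(aX,Y)
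\]
defines an invariant symmetric bilinear form on $A$. Its associativity is \cite[Lemma~6.1]{CG21}. We need the following explicit version.

\begin{lemma}\label{lem:tri}
For $a,b\in A$ and $Z\in\g$ we have
$\kappa((a\diamond b)Z,Z)=\kappa(aZ,bZ)-\tfrac12\tau(Z\cdot a,Z\cdot b)$.
\end{lemma}
\begin{proof}
By \eqref{eq:prod}, the right-hand side is $\tau(a\diamond s_Z,b)$. Thus $\tau(a\diamond c,b)$ is symmetric in $a,b$ as well as in $a,c$, so it is totally symmetric. The left-hand side is $\tau(a\diamond b,s_Z)$.
\end{proof}

\begin{remark}\label{rem:two}
In characteristic $2$ formula \eqref{eq:prod} is undefined, and clearing its denominators gives the zero product. Indeed, $a=s_X=(\ad X)^2$ is then a derivation of $\g$, and the doubled formula becomes $\ad[aY,Y]+\ad[Y,aY]=0$.
\end{remark}

\subsection{Weight spaces}
Let $k$ be algebraically closed and $G$ not small. We write $A_\mu$ for the weight spaces of $A$, and put
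\[
q_\mu(H,H')=\kappa(H,H')-\tfrac12\mu(H)\mu(H'),\qquad q_\mu(H)=q_\mu(H,H)\qquad(H,H'\in\h).
\]
These forms are nonzero because $r\ge2$. The subalgebra $J$ below, and the relations for long roots, already appear in \cite[\S\S3--4]{CG21}.

\begin{lemma}\label{lem:weights}\leavevmode
\begin{enumerate}
\item For $a\in A_\mu$ and $H\in\h$ we have $a\diamond s_H=s(aH,H)+\frac12\mu(H)^2a$.
\item The map $s$ is injective on $\Sq^2\h$. Its image $J$ is an ideal of $A_0$, isomorphic to the simple Jordan algebra of self-adjoint operators on $\h$.
\item The map $H\mapsto s(X_\alpha,H)$ on $\h$ is injective if $\alpha$ is short, and has kernel $kH_\alpha$ if $\alpha$ is long.
\item If $\alpha$ is long, then $A_\alpha=s(X_\alpha,\h)$, and $|\langle\mu,\alpha^\vee\rangle|\le2$ for all weights $\mu$ of $A$.
\item If $\beta$ is short, then $A_{2\beta}\ne0$, and $s(H,H')$ multiplies this space by $2\beta(H)\beta(H')$.
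\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is \eqref{eq:prod}. It gives $A_0\diamond J\subseteq J$ and $s_H\diamond s_{H'}=2\kappa(H,H')s(H,H')$. Since $s_H|_\h=2\kappa(H,\cdot)H$, restriction to $\h$ proves (ii).

Let $\alpha$ be long. Then $(\ad X_\alpha)^2=-2\kappa(X_\alpha,\cdot)X_\alpha$, so $s_{X_\alpha}=0$. Acting with $Y$ and then $Z$ in $\g$ gives
\begin{equation}\label{eq:long}
s(X_\alpha,[Y,X_\alpha])=0,\qquad s([Z,X_\alpha],[Y,X_\alpha])=-s(X_\alpha,[Z,[Y,X_\alpha]]).
\end{equation}
The first relation shows that $s(X_\alpha,H_\alpha)=0$, and that $s(X_\alpha,X_\beta)=0$ if $\langle\beta,\alpha^\vee\rangle\ge1$. Applied to $\pm\alpha$, this gives the bound in (iv). If $\alpha=\beta+\gamma$, the second relation with $Y=X_{-\beta}$ and $Z=X_{-\gamma}$ gives $s(X_\beta,X_\gamma)\in s(X_\alpha,\h)$. This proves (iv).

For any root $\alpha$ we have $s(X_\alpha,H)H'=q_\alpha(H,H')X_\alpha$. The sum $\h=kH_\alpha\oplus\ker\alpha$ is orthogonal for $q_\alpha$. On $\ker\alpha$ the form $q_\alpha=\kappa$ is nondegenerate, and $q_\alpha(H_\alpha)=2\nu_\alpha-2$. This proves (iii). Finally, (v) follows from (i) and $s_{X_\beta}X_{-\beta}=(2\nu_\beta-2)X_\beta$.
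\end{proof}

\section{The algebra of type $E_7$}\label{sec:e7}

In this section $G$ is split of type $E_7$ over $R$. Let $W$ be the minuscule representation of rank $56$ of its simply connected cover, obtained by base change from $\ZZ$. It carries an invariant unimodular alternating form $\omega$, with adjoint involution $\sigma$. We view $\g$ as a space of $\sigma$-skew operators on $W$. The $\sigma$-symmetric operators form a free module $E\cong\bigwedge^2W$ of rank $1540$.

For each root $\alpha$, exactly $24$ weights $\mu$ of $W$ have $\mu(H_\alpha)=\pm1$, and the others vanish on $H_\alpha$. Hence $\Tr(XY)=12\kappa(X,Y)$ for $X,Y\in\g$.

\begin{definition}\label{def:PCQ}
Let $(X_i)$ and $(X^i)$ be $\kappa$-dual bases of $\g$. For $x,y\in\End(W)$ put
\[
P(x)=\sum_i\Tr(xX^i)X_i,\quad C(x)=\sum_iX^ixX_i,\quad Q(x,y)=\sum_{i,j}\Tr(X^ixX^jy)\,X_i\bullet X_j .
\]
\end{definition}

Thus $\kappa(P(x),Y)=\Tr(xY)$ for $Y\in\g$. We also have $P\sigma=-P$ and $\Tr(C(x)y)=\Tr(xC(y))$. For $x,y\in E$ the coefficient $\Tr(X^ixX^jy)$ is symmetric in $i,j$, so we may then replace $X_i\bullet X_j$ by $X_iX_j$.

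\begin{remark}
On the operators $a\wedge b=\omega(a,\cdot)b-\omega(b,\cdot)a$, which span $E$, the map $Q$ is expressed by a multiple of Freudenthal's cross product. For $a,b\in W$ put $[a|b]=\omega(b,\cdot)a$ and $a\times b=P([a|b])=b\times a$. Since $\Tr(X[a|b]Y[c|d])=\omega(d,Xa)\,\omega(b,Yc)$, we get
\begin{equation}\label{eq:cross}
Q(a\wedge b,c\wedge d)=2(a\times d)\bullet(b\times c)-2(a\times c)\bullet(b\times d).
\end{equation}
\end{remark}

\subsection{Two identities}
Over $\CC$ the following identities are familiar. The first is a Fierz identity (see \cite{Cvi08}), and the second is a form of Okubo's quartic trace identity \cite{Oku79}, which is also used in \cite[\S10]{CG21}. What matters here is that they involve no odd denominators.

\begin{lemma}\label{lem:ids}
For $x\in\End(W)$ and $X,Y\in\g$ we have
\begin{align}
C(x)&=\sigma(x)-\tfrac12x+\tfrac12\Tr(x)+P(x),\label{eq:fierz}\\
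P(X^2Y)&=2s_XY+2\kappa(X,X)Y.\label{eq:quartic}
\end{align}
\end{lemma}
\begin{proof}
Both are polynomial identities over $\ZZ[\frac12]$, so we may take $R=\CC$. With Bourbaki's labelling, $E=\CC\oplus V(\omega_6)$, and the skew operators form $\g\oplus V(2\omega_7)$. The Casimir element $\sum X^iX_i$ acts on $V(\lambda)$ by $(\lambda,\lambda+2\rho)$. This number is $\frac{57}2$ for $W$, and $0,56,36,60$ for the four summands. The Casimir element acts on $\End(W)$ as $57-2C$, so $C$ has eigenvalues $\frac{57}2,\frac12,\frac{21}2,-\frac32$ on these summands. The right-hand side of \eqref{eq:fierz} has the same eigenvalues.

For \eqref{eq:quartic} we may assume by density that $X=H\in\h$. Then both sides preserve weights, as functions of $Y$. The only quartic invariant of the Weyl group is $\kappa(H,H)^2$, up to a scalar. Evaluating at $H_\alpha$ gives $\sum_\mu\mu(H)^4=6\kappa(H,H)^2$, where $\mu$ runs over the weights of $W$. Polarising,
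\[
\sum_\mu\mu(H)^2\mu(H')\mu(H'')=2\kappa(H,H)\kappa(H',H'')+4\kappa(H,H')\kappa(H,H'').
\]
This is \eqref{eq:quartic} for $Y=H'$. The operator $X_\alpha X_{-\alpha}$ projects $W$ onto the weight spaces with $\mu(H_\alpha)=1$. Hence
\[
\Tr(H^2X_\alpha X_{-\alpha})=\tfrac12\sum_\mu\mu(H)^2\mu(H_\alpha)^2=2\kappa(H,H)+2\alpha(H)^2,
\]
which is \eqref{eq:quartic} for $Y=X_\alpha$.
\end{proof}

\subsection{The underlying module}
Define equivariant linear maps $\theta\colon\Sq^2\g\to E$ and $\eta\colon E\to\End(\g)$ by
\[
\theta(XX)=\tfrac12\kappa(X,X)-X^2,\qquad \eta(x)Y=\tfrac18\Tr(x)Y-\tfrac12P(xY).
\]

\begin{proposition}\label{prop:module}
The map $\theta$ is surjective, and $\eta$ is an isomorphism from $E$ onto $A(G)$ with $\eta\theta(XX)=s_X$. For $x,y\in E$,
\begin{equation}\label{eq:tau}
\tau(\eta(x),\eta(y))=\tfrac12\Tr(xy)-\tfrac1{128}\Tr(x)\Tr(y).
\end{equation}
\end{proposition}
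\begin{proof}
We have $\Tr\theta(XX)=16\kappa(X,X)$, so \eqref{eq:quartic} gives $\eta\theta(XX)=s_X$.

Suppose first that $R$ is an algebraically closed field. By Lemma~\ref{lem:weights}, $\dim A_0\ge28$, and $\dim A_\alpha=6$ for each of the $126$ roots. Each of the $756$ Weyl conjugates of $\omega_6$ is a sum of two orthogonal roots $\alpha,\beta$. It is a weight of $A$, because $s(X_\alpha,X_\beta)X_{-\alpha}=X_\beta$. Therefore
\[
\dim A\ge28+126\cdot6+756=1540=\dim E.
\]
As $A$ is the image of $\eta\theta$, it follows that $\theta$ is surjective and $\eta$ is injective.

This holds in every characteristic other than $2$. So over $\ZZ[\frac12]$ the map $\theta$ is surjective and $\eta$ is split injective, and both properties survive base change to $R$. Finally, for $y=\theta(YY)$ both sides of \eqref{eq:tau} equal $\frac18\kappa(Y,Y)\Tr(x)-\frac12\Tr(xY^2)$.
\end{proof}

\subsection{Calculating the product}

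\begin{theorem}\label{thm:split}
Let $G$ be split of type $E_7$ over $R$. Then $\eta$ is an algebra isomorphism $(E,\star)\to A(G)$, where
\begin{equation}\label{eq:star}
x\star y=\tfrac18Q(x,y)-\tfrac32\,x\bullet y+\tfrac5{32}\Tr(xy)-\tfrac1{64}\Tr(x)\Tr(y).
\end{equation}
\end{theorem}
\begin{proof}
Elements of $A(G)$ are self-adjoint, so it suffices to compare the quadratic forms of $\eta(x\star y)$ and $\eta(x)\diamond\eta(y)$. Fix $x,y\in E$ and $Z\in\g$, and put
\begin{gather*}
n=\kappa(Z,Z),\qquad m=\Tr(xy),\qquad l=\Tr(x)\Tr(y),\qquad c=\kappa(P(xZ),P(yZ)),\\
u=\Tr((x\bullet y)Z^2),\qquad v=\Tr(ZxZy),\qquad w=\Tr(x)\Tr(yZ^2)+\Tr(y)\Tr(xZ^2).
\end{gather*}
Since $\Tr([Z,x][Z,y])=2v-2u$, Lemma~\ref{lem:tri} and \eqref{eq:tau} give
\begin{equation}\label{eq:target}
\kappa\big((\eta(x)\diamond\eta(y))Z,Z\big)=\tfrac1{64}nl-\tfrac1{16}w+\tfrac14c+\tfrac12(u-v).
\end{equation}

Applying $\sigma$, we find $\Tr(xZ^2y)=u$, $\Tr(xZ)=0$ and $P(Zy)=P(yZ)$. By \eqref{eq:fierz},
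\[
C(x)=\tfrac12(x+\Tr(x)),\qquad C(xZ)=-Zx-\tfrac12xZ+P(xZ).
\]
Inside $\End(W)$ we have $s_ZX_i=Z^2X_i-2ZX_iZ+X_iZ^2+2\kappa(Z,X_i)Z$. Therefore
\begin{align}
\sum_i\Tr\big(X^ix(s_ZX_i)y\big)&=\Tr(xZ^2C(y))+\Tr(C(x)Z^2y)-2\Tr(C(xZ)Zy)+2v\label{eq:expand}\\
&=(u+\tfrac12w)+(2v+u-2c)+2v.\notag
\end{align}
We have $\Tr Q(x,y)=12\Tr(C(x)y)=6(m+l)$, and by \eqref{eq:quartic},
\[
\Tr(Q(x,y)Z^2)=\sum_i\Tr\big(X^ixP(Z^2X_i)y\big)=4u+8v-4c+w+n(m+l).
\]
The linear form $F(z)=\kappa(\eta(z)Z,Z)=\frac18n\Tr(z)-\frac12\Tr(zZ^2)$ thus takes the values
\[
F(Q(x,y))=2c-2u-4v-\tfrac12w+\tfrac14n(m+l),\qquad F(x\bullet y)=\tfrac18nm-\tfrac12u,\qquad F(1)=n.
\]
Substituting these in \eqref{eq:star} shows that $F(x\star y)$ equals \eqref{eq:target}.
\end{proof}

\begin{corollary}\label{cor:six}
If $\frac16\in R$, then $s_X\mapsto6X^2-\kappa(X,X)$ is an isomorphism from $A(G)$ to $E$ with the product
\begin{multline}\label{eq:old}
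x\circledast y=\tfrac14x\bullet y-\tfrac1{48}Q(x,y)+\tfrac1{48}\big(\Tr(x)y+\Tr(y)x\big)\\
+\tfrac1{576}\big(\Tr(x)\Tr(y)+\Tr(xy)\big).
\end{multline}
\end{corollary}
\begin{proof}
The map is $\eta^{-1}$ followed by $x\mapsto x'=\frac18\Tr(x)-6x$, and the latter has inverse $x=\frac1{48}\Tr(x')-\frac16x'$. The operator $\eta(1)=\mathrm{id}_\g$ is the unit of $A(G)$ by \eqref{eq:prod}, so \eqref{eq:star} gives $Q(1,y)=20y+\frac{23}4\Tr(y)$. Substitution now yields
\begin{align*}
x\star y&=\tfrac1{288}Q(x',y')-\tfrac1{24}x'\bullet y'-\tfrac1{288}\big(\Tr(x')y'+\Tr(y')x'\big)+\tfrac5{1152}\Tr(x'y'),\\
\Tr(x\star y)&=\tfrac29\Tr(x'y')+\tfrac1{72}\Tr(x')\Tr(y').
\end{align*}
Hence $(x\star y)'=x'\circledast y'$.
\end{proof}

The map in Corollary~\ref{cor:six} is the embedding of \cite[Proposition~10.5]{CG21} that is used in \cite{Des24}. The proof shows that it has rank $1$ in characteristic $3$.

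\section{The automorphism group}\label{sec:aut}

We now let $G$ have any type. The construction of $A(G)$ gives a homomorphism of group schemes $\Aut(G)\to\Aut(A(G))$.

\begin{theorem}\label{thm:aut}
Let $G$ be an absolutely simple adjoint group over a field $k$ with $\kar k\ne2$.
\begin{enumerate}
\item If $\rank G\ge3$, or if $G$ has type $G_2$ and $\kar k\ne3$, then $\Aut(G)\to\Aut(A(G))$ is an isomorphism of group schemes.
\item If $G$ has type $B_2$, then $\Aut(A(G))\cong G\times\ZZ/2\ZZ$.
\end{enumerate}
\end{theorem}

\begin{remark}
The omitted cases are true exceptions. If $G$ is small, then $\g$ is a form of $\mathfrak{sl}_2$, or of $\mathfrak{psl}_3$ in characteristic $3$. Over $\bar k$ a Cartan subalgebra is spanned by one $H_\alpha$, and $s_{H_\alpha}=4$, so $A(G)=k$ by density. For type $A_2$ with $\kar k\ne3$, the algebra $A(G)$ is the Jordan algebra of a nondegenerate quadratic form in $8$ variables \cite[Example~10.9]{CG21}. Its automorphism group is the orthogonal group of that form.
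\end{remark}

For the rest of this section, $k$ is algebraically closed and $G$ is as in Theorem~\ref{thm:aut}. We start from the standard fact that a derivation sends an idempotent into its $\frac12$-eigenspace, which is applied to Ising vectors in \cite[\S4]{DO26}.

\begin{lemma}\label{lem:tangent}
Let $H\in\h$ satisfy $q_\mu(H)\neq0$ for all weights $\mu$ of $A$.
\begin{enumerate}
\item If $a\diamond s_H=\kappa(H,H)a$, then $a=s(H,Y)$ for some $Y\in\g$ with $\kappa(H,Y)=0$.
\item This applies to $a=Ds_H$ for every $D\in\Der(A)$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (i) we may assume that $a\in A_\mu$. Lemma~\ref{lem:weights}(i) gives $q_\mu(H)a=s(aH,H)$, so we take $Y=aH/q_\mu(H)$. If $\mu\ne0$, then $Y\perp H$. If $\mu=0$, then
\[
\kappa(H,H)Y=aH=s(H,Y)H=\kappa(H,H)Y+\kappa(H,Y)H,
\]
so again $Y\perp H$. For (ii), apply $D$ to $s_H\diamond s_H=2\kappa(H,H)s_H$.
\end{proof}

\subsection{Derivations in rank at least three}

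\begin{proposition}\label{prop:linear}
Let $\rank G\ge3$ and $D\in\Der(A)$. There is a unique linear map $\delta\colon\g\to\g$ with
\[
Ds(X,Y)=s(\delta X,Y)+s(X,\delta Y)\qquad(X,Y\in\g),
\]
and it is skew for $\kappa$.
\end{proposition}
\begin{proof}
Let $\Sigma\subseteq\g$ be the closed cone of all $X$ for which $s(X,\cdot)\colon\g\to A$ is not injective. For $H\in\h$ the map $s(H,\cdot)$ preserves weights. So by Lemma~\ref{lem:weights}(ii) and (iii), $\Sigma\cap\h$ is the union of the lines $kH_\alpha$ with $\alpha$ long. Every irreducible component of $\Sigma$ contains $0$. By the affine dimension theorem, $\Sigma$ has codimension at least $r-1\ge2$ in $\g$.

Put $U=\g\setminus\Sigma$. The condition $Ds_X\in s(X,\g)$ is closed on $U$. Applying Lemma~\ref{lem:tangent} to the $G$-conjugates of $D$, and using Lemma~\ref{lem:roots}(iii), we see that it holds on a dense set. So for every $X\in U$ there is a unique $\delta(X)\in\g$ with
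\[
Ds_X=2s(X,\delta(X)).
\]
By Cramer's rule $\delta$ is a morphism on $U$. Since $\Sigma$ has codimension at least $2$, it extends to a polynomial map $\g\to\g$. This map is homogeneous of degree $1$, hence linear. By Lemma~\ref{lem:tangent} and density, $\kappa(X,\delta X)=0$ for all $X$.
\end{proof}

In characteristic $0$, the next lemma is close to Kostant's theorem that commuting pairs span the kernel of the bracket $\bigwedge^2\g\to\g$ \cite{Kos65}.

\begin{lemma}\label{lem:wedge}
The $G$-submodule $M\subseteq\bigwedge^2\g$ generated by $\bigwedge^2\h$ has codimension at most $\dim G$.
\end{lemma}
\begin{proof}
For $H\in\ker\alpha$ we have $2X_\alpha\wedge H=X_\alpha\cdot(H\wedge H_\alpha)\in M$. Let $\beta\ne\pm\alpha$. By Lemma~\ref{lem:roots}(i) we can choose this $H$ with $\beta(H)\ne0$, and then
\begin{equation}\label{eq:wedge}
X_\beta\cdot(X_\alpha\wedge H)=[X_\beta,X_\alpha]\wedge H-\beta(H)X_\alpha\wedge X_\beta\in M.
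\end{equation}
So $\bigwedge^2\g/M$ is spanned by the elements $X_\alpha\wedge H_\alpha$ for all roots $\alpha$, and $w_\alpha=X_\alpha\wedge X_{-\alpha}$ for positive $\alpha$.

Suppose that $\alpha$, $\beta$ and $\gamma=\alpha+\beta$ are positive roots. Acting on \eqref{eq:wedge} with $X_{-\gamma}$ gives a relation modulo $M$ between $w_\gamma$, $w_\alpha$ and $w_\beta$. The coefficient of $w_\gamma$ is a nonzero multiple of $\gamma(H)=\beta(H)$. Hence only the $w_\alpha$ with $\alpha$ simple are needed, which leaves $\dim G$ generators.
\end{proof}

\begin{proposition}\label{prop:der3}
If $\rank G\ge3$, then $\dim\Der(A)\le\dim G$.
\end{proposition}
\begin{proof}
The map $D\mapsto\delta$ of Proposition~\ref{prop:linear} is linear, injective and $G$-equivariant. Suppose that $D$ has weight $0$, and let $\alpha$ be long. Since $\delta X_\alpha\in kX_\alpha$, applying $D$ to $s(X_\alpha,H_\alpha)=0$ gives $s(X_\alpha,\delta H_\alpha)=0$. Thus $\delta H_\alpha\in kH_\alpha$, and skewness forces $\delta H_\alpha=0$. By Lemma~\ref{lem:roots}(ii), $\delta\h=0$. If $D$ has nonzero weight, then $\delta\h\perp\h$.

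So $\kappa(\delta\h,\h)=0$ for every derivation $D$. By equivariance, the alternating form $\kappa(\delta\,\cdot,\cdot)$ vanishes on $M$. Now apply Lemma~\ref{lem:wedge}.
\end{proof}

\subsection{Derivations in rank two}
Here the codimension argument is not available, and we work with weights. Let $X=X_\gamma$ and $Y=X_\varepsilon$ be root vectors, let $H\in\h$, and put $a=s(X,H)$. Then
\begin{gather*}
aH=q_\gamma(H)X,\qquad aY=\tfrac12(\gamma+2\varepsilon)(H)[X,Y]+\kappa(X,Y)H,\\
Y\cdot a=-s([X,Y],H)-\varepsilon(H)s(X,Y).
\end{gather*}
Inserting this in the polarisation of \eqref{eq:prod} gives
\begin{multline}\label{eq:rootprod}
s(X,H)\diamond s(Y,H)\\
=\tfrac12q_{\gamma+\varepsilon}(H)\,s(X,Y)+\tfrac14(\varepsilon-\gamma)(H)\,s([X,Y],H)+\tfrac12\kappa(X,Y)s_H .
\end{multline}
In particular, the elements of $s(\g,\h)$ generate the algebra $A$.

\begin{lemma}\label{lem:zero}
If $\rank G=2$, then every derivation $D$ of weight $0$ is induced by an element of $\h$.
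\end{lemma}
\begin{proof}
For generic $H$, Lemma~\ref{lem:tangent} gives $Ds_H=s(H,H')$ with $H'\in\h$. Let $\beta$ be short. The space $A_{2\beta}$ is $D$-stable and $s_H$ multiplies it by a scalar, so $Ds_H$ annihilates it. By Lemma~\ref{lem:weights}(v), $\beta(H')=0$. Hence $H'=0$, and $DJ=0$.

Thus $D$ commutes with multiplication by $s_H$. For a root $\gamma$ and generic $H$, the $\kappa(H,H)$-eigenspace of this multiplication on $A_\gamma$ is spanned by $s(X_\gamma,H)$, by Lemmas~\ref{lem:weights}(i) and~\ref{lem:tangent}(i). So a dense set of vectors in $s(X_\gamma,\h)$ are eigenvectors of $D$, and $D$ acts on this space by a scalar $d_\gamma$.

Take $\varepsilon=-\gamma$ and $H\neq0$ isotropic in \eqref{eq:rootprod}. The product is $\frac12s(\nu_\gamma H-\gamma(H)H_\gamma,H)$, a nonzero element of $J$. Hence $d_{-\gamma}=-d_\gamma$.

Next let $\gamma+\varepsilon$ be a short root, and apply $D-d_\gamma-d_\varepsilon$ to \eqref{eq:rootprod}. We find that
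\[
(d_{\gamma+\varepsilon}-d_\gamma-d_\varepsilon)\,(\varepsilon-\gamma)(H)\,s([X,Y],H)
\]
stays in a fixed line as $H$ varies. By Lemma~\ref{lem:weights}(iii), the vectors $s([X,Y],H)$ fill a plane. Hence $d_{\gamma+\varepsilon}=d_\gamma+d_\varepsilon$.

After subtracting an element of $\h$ from $D$, we may assume that $d$ vanishes on two non-proportional short roots. By the relations just proved, it vanishes on all short roots. It then vanishes on all long roots, since each is a difference of two short roots. So $D$ kills $s(\g,\h)$, and $D=0$.
\end{proof}

\begin{proposition}\label{prop:der2}
If $\rank G=2$, then every derivation of $A$ is induced by an element of $\g$.
\end{proposition}
\begin{proof}
Otherwise the cokernel of $\g\to\Der(A)$ has a composition factor $L(\lambda)$, with $\lambda$ in the root lattice. By Lemma~\ref{lem:zero}, zero is not a weight of $L(\lambda)$. This forces $\kar k=p>0$.

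Write $\lambda=\sum p^i\lambda_i$ with $p$-restricted $\lambda_i$. By Steinberg's theorem \cite[II.3.17]{Jan03}, $L(\lambda)$ is the tensor product of the $i$-th Frobenius twists of the $L(\lambda_i)$. By Premet's theorem \cite{Pre88}, which requires $p\ne2$ for $B_2$ and $p\ne2,3$ for $G_2$, each $L(\lambda_i)$ has the same set of weights as in characteristic $0$. So some $\lambda_i$ lies outside the root lattice. Hence the type is $B_2$, and as $p$ is odd, at least two of the $\lambda_i$ lie outside the root lattice.

Let $\alpha=2\omega_2$ be the highest root. Both fundamental weights take the value $1$ on $\alpha^\vee$, so $\langle\lambda,\alpha^\vee\rangle\ge1+p$. On the other hand $\langle\lambda,\alpha^\vee\rangle\le4$, by Lemma~\ref{lem:weights}(iv). Thus $p=3$ and $\lambda=\omega_2+3\omega_2=2\alpha$.

Let $D\ne0$ be a derivation of weight $2\alpha$. It kills every $A_\mu$ with $\langle\mu,\alpha^\vee\rangle>-2$. Choose a short root $\beta$ with $\langle\beta,\alpha^\vee\rangle=-1$. Then $A_{-\alpha}\diamond A_\beta=0$ and $DA_\beta=0$, so $(DA_{-\alpha})\diamond A_\beta=0$. Now $\alpha+\beta$ is a short root, so \eqref{eq:rootprod} and Lemma~\ref{lem:weights}(iii) show that $A_\alpha\diamond A_\beta\ne0$. As $\dim A_\alpha=1$, we get $DA_{-\alpha}=0$. So $D$ kills $s(\g,\h)$, a contradiction.
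\end{proof}

\subsection{The component group}
Let $\Gamma$ be the group of automorphisms of $A$ that commute with $G$.

\begin{proposition}\label{prop:cent}
The group $\Gamma$ has order $2$ for type $B_2$, and is trivial otherwise.
\end{proposition}
\begin{proof}
Let $\phi\in\Gamma$ and let $\alpha$ be long. Then $\phi$ preserves $A_0$ and $X_{-\alpha}\cdot A_\alpha$. By Lemma~\ref{lem:weights}, the latter space is $s(H_\alpha,\ker\alpha)$, a nonzero subspace of $J$. So $J\cap\phi(J)$ is a nonzero ideal of the simple algebra $J$, and $\phi(J)=J$.

Every automorphism of the Jordan algebra of self-adjoint operators on $\h$ is conjugation by an isometry. Thus $\phi(s_H)=s_{fH}$ for some $f\in\mathrm O(\h,\kappa)$. The conjugates of $J$ span $A$ by Lemma~\ref{lem:roots}(iii), so $\phi$ is determined by $\pm f$.

Suppose that $\rank G\ge3$. Since $\phi$ commutes with the normaliser of $T$, we have $fwf^{-1}=\pm w$ for each reflection $w$ in the Weyl group. As $r\ge3$, the multiplicities of the eigenvalues exclude the minus sign. So $fH_\gamma=\pm H_\gamma$ for all roots $\gamma$. The signs agree for adjacent simple roots $\gamma,\gamma'$, because $\kappa(H_\gamma,H_{\gamma'})\neq0$. Hence $f=\pm1$ and $\phi=1$.

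In rank $2$, Lemma~\ref{lem:weights}(v) gives $\beta\circ f=\pm\beta$ for each short root $\beta$. For $G_2$ these are three pairwise independent eigenvectors in a plane, so $f=\pm1$. For $B_2$ we get $|\Gamma|\le2$.

It remains to find a nontrivial element for $B_2$. Let $\g$ consist of the skew matrices on $V=R^5$, so that $\kappa(X,Y)=\frac12\Tr(XY)$. Put $\Pf_{ijlm}(X)=X_{ij}X_{lm}-X_{il}X_{jm}+X_{im}X_{jl}$. Then
\[
(s_XY)_{ij}=(X^2Y+YX^2)_{ij}-\sum_{l,m}\Pf_{ijlm}(X)Y_{lm}.
\]
So $s$ factors as $\Sq^2\g\to\Sq^2V\oplus\bigwedge^4V\to\End(\g)$, where $XX\mapsto(X^2,\Pf(X))$. The first map is surjective: the Pfaffians span $\bigwedge^4V$, while the matrices supported on three indices have $\Pf=0$ and their squares span $\Sq^2V$. The second map is injective: its matrix coefficients give the coordinates in $\bigwedge^4V$, and the entries $x_{ij}$ and $x_{ii}+x_{jj}$ ($i\neq j$) of $x\in\Sq^2V$.

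Hence $A=\Sq^2V\oplus\bigwedge^4V\cong\Sq^2V\oplus V$, compatibly with base change from $\ZZ[\frac12]$. Over $\CC$, the first fundamental theorem for $\mathrm{SO}_5$ shows that there is no nonzero invariant trilinear form on $\Sq^2V\times\Sq^2V\times V$ or on $V\times V\times V$. So the decomposition is a $\ZZ/2\ZZ$-grading of the algebra over $\CC$, hence over $\ZZ[\frac12]$, hence over $k$. The grading involution lies in $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:aut}]
First let $k$ be algebraically closed. The kernel of the action of $\Lie(G)$ on $A$ is $T$-stable. It contains no root vector, since $X_\alpha\cdot s_H=-2\alpha(H)s(X_\alpha,H)$. It meets $\Lie(T)$ trivially, since the roots are weights of $A$ and generate the character group. So the kernel of $G\to\Aut(A)$ is \'etale and normal. It is therefore central, hence trivial.

By Propositions~\ref{prop:der3} and~\ref{prop:der2}, the Lie algebra $\Der(A)$ of $\Aut(A)$ has dimension at most $\dim G$. Therefore $\Aut(A)$ is smooth, with identity component $G$. Conjugation on $G$ gives a homomorphism $\Aut(A)(k)\to\Aut(G)(k)$ with kernel $\Gamma$, and the natural map is a section of it. Proposition~\ref{prop:cent} now gives both statements.

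Over an arbitrary field, (i) can be checked over the algebraic closure. In (ii), the centraliser of $G$ is an \'etale group scheme of order $2$, so it is $\ZZ/2\ZZ$.
\end{proof}

\section{Arbitrary groups of type $E_7$ and $E_6$}\label{sec:forms}

Let $G$ be an adjoint group scheme of type $E_7$ over $R$. It is the twist of the split group $G_0$ by an \'etale $G_0$-torsor. Twisting $(\End(W),\sigma)$ by the same torsor gives the \emph{Tits algebra} $(B,\sigma)$. This is an Azumaya algebra of degree $56$ with symplectic involution, and $\g\subseteq\Skew(B,\sigma)$. Definition~\ref{def:PCQ} makes sense in $B$, with the reduced trace $\Trd$ in place of $\Tr$.

\begin{theorem}\label{thm:forms}
Let $R$ be a commutative ring with $\frac12\in R$. Let $G$ be an adjoint group scheme of type $E_7$ over $R$, with Tits algebra $(B,\sigma)$.
\begin{enumerate}
\item The map $s_X\mapsto\frac12\kappa(X,X)-X^2$ is an isomorphism from $A(G)$ onto $\Symm(B,\sigma)$ with the product
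\[
x\star y=\tfrac18Q(x,y)-\tfrac32\,x\bullet y+\tfrac5{32}\Trd(xy)-\tfrac1{64}\Trd(x)\Trd(y).
\]
\item The homomorphism $G\to\Aut(A(G))$ is an isomorphism. The functor $G\mapsto A(G)$ is an equivalence from the groupoid of adjoint groups of type $E_7$ over $R$ to the groupoid of twisted forms of $A(G_0)$.
\end{enumerate}
\end{theorem}
\begin{proof}
The isomorphism of Theorem~\ref{thm:split} is $G_0$-equivariant, so it can be twisted by the torsor. This proves (i), and shows that $A(G)$ is projective and commutes with base change.

The schemes $G$ and $\Aut(A(G))$ are finitely presented, and $G$ is flat. By Theorem~\ref{thm:aut}, the map between them is an isomorphism on each fibre. It is therefore an isomorphism, by the fibrewise criterion \cite[17.9.5]{EGA}. Both groupoids are then equivalent, by twisting, to the groupoid of $G_0$-torsors.
\end{proof}

Over a field of characteristic not $2$ or $3$, the group $G$ is the automorphism group of a \emph{gift}, or generalised Freudenthal triple system, $(B,\sigma,\pi)$ \cite[\S3]{Gar01}. We use three facts from that section. The linear map $\pi\colon B\to B$ has image $\g$. It satisfies $\Trd(\pi(x)\pi(y))=-24\Trd(\pi(x)y)$. Finally, the canonical map $\sigma_2$ on $B\otimes B$ is given in the split case by $\sigma_2([a|b]\otimes[c|d])=-[a|c]\otimes[b|d]$. We write $m$ for the multiplication map of $B$. For $\kar k=0$ or $\kar k>19$, the following is the final theorem of \cite{Des24}.

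\begin{corollary}
Let $\kar k\ne2,3$, and let $G$ be a group of type $E_7$ over $k$ with gift $(B,\sigma,\pi)$. Then $A(G)$ is isomorphic to $\Symm(B,\sigma)$ with the product
\begin{multline*}
x\circledast y=\tfrac14x\bullet y-\tfrac1{192}\,m\circ(\pi\otimes\pi)\circ\sigma_2(x\otimes y)+\tfrac1{48}\big(\Trd(x)y+\Trd(y)x\big)\\
+\tfrac1{576}\big(\Trd(x)\Trd(y)+\Trd(xy)\big).
\end{multline*}
\end{corollary}
\begin{proof}
The first two facts give $12\kappa(X,\pi(y))=-24\kappa(X,P(y))$ for all $X\in\g$, so $\pi=-2P$. By the third fact and \eqref{eq:cross}, we have $m\circ(\pi\otimes\pi)\circ\sigma_2(x\otimes y)=4Q(x,y)$ for symmetric $x,y$. So the product is the twist of \eqref{eq:old}, and Corollary~\ref{cor:six} applies.
\end{proof}

We finish with $E_6$, where the method also covers the outer forms and the nontrivial Tits algebras not treated in \cite{Des23b}. Let $W$ now be a minuscule representation of rank $27$. The automorphism group of the split group acts on $\End(W)\times\End(W^*)$, preserving the involution $(x,y)\mapsto(y^\top,x^\top)$. By twisting, every $G$ of type $E_6$ has an algebra with unitary involution $(B,\sigma)$, of degree $27$ over a quadratic \'etale $R$-algebra, with $\g\subseteq\Skew(B,\sigma)$. We define $P$ and $Q$ on $B$ as before.

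\begin{theorem}
Let $\frac16\in R$, and let $G$ be any adjoint group scheme of type $E_6$ over $R$. Then $s_X\mapsto\kappa(X,X)-3X^2$ is an isomorphism from $A(G)$ onto $\{x\in\Symm(B,\sigma)\mid P(x)=0\}$ with the product
\[
x\star y=\tfrac16Q(x,y)-\tfrac13x\bullet y+\tfrac1{18}P(x\bullet y)+\tfrac2{27}\Trd(xy)-\tfrac2{81}\Trd(x)\Trd(y).
\]
\end{theorem}
\begin{proof}
All the maps are equivariant under $\Aut(G)$. So we may assume that $G$ is split, and identify $\Symm(B,\sigma)$ with $\End(W)$. Now $\Tr(XY)=6\kappa(X,Y)$, so $E=\ker P$ is a complement to $\g$, of rank $651$.

Over $\CC$, the Casimir eigenvalue on $W$ is $\frac{52}3$. On the summands of $\End(W)=\CC\oplus\g\oplus V(\omega_1+\omega_6)$ the eigenvalues are $0,24,36$. The Weyl group has no cubic invariant, so $\Tr(X^2Y)=0$ on $\g$. Its quartic invariant is again unique, and $\sum_\mu\mu(H)^4=3\kappa(H,H)^2$. The proof of Lemma~\ref{lem:ids} therefore gives
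\[
C(x)=\tfrac23(\Tr(x)-x)+P(x),\qquad P(X^2Y)=s_XY+\kappa(X,X)Y.
\]
Put $\theta(XX)=\kappa(X,X)-3X^2\in E$ and $\eta(x)Y=\frac19\Tr(x)Y-\frac13P(xY)$. Then $\eta\theta(XX)=s_X$. The weight count of Proposition~\ref{prop:module}, with $\omega_1+\omega_6$ in place of $\omega_6$, now reads $21+72\cdot5+270=651$. Hence $\eta\colon E\to A(G)$ is bijective, and $\tau(\eta(x),\eta(y))=\frac19\Tr(xy)$.

We reuse the abbreviations from the proof of Theorem~\ref{thm:split}. For $x,y\in E$ we still have $\Tr(xZ)=0$, and $P(Zy)-P(yZ)=[Z,P(y)]=0$. The first line of \eqref{eq:expand} now evaluates to $2v-2c+\frac23w$. Therefore
\[
\Tr Q(x,y)=4(l-m),\qquad\Tr(Q(x,y)Z^2)=2v-2c+\tfrac23w+\tfrac23n(l-m).
\]
The term $\frac1{18}P(x\bullet y)$ ensures that $x\star y\in E$, and contributes to neither $\Tr(x\star y)$ nor $\Tr((x\star y)Z^2)$. We obtain
\[
\kappa(\eta(x\star y)Z,Z)=\tfrac1{81}nl-\tfrac1{27}w+\tfrac19(c+u-v).
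\]
By Lemma~\ref{lem:tri}, this equals $\kappa((\eta(x)\diamond\eta(y))Z,Z)$.
\end{proof}

\end{document}
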